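\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\CalF}{\mathcal{F}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Henderson's theorem on regular elements]
{A short proof of Henderson's theorem on the regular elements
of a maximal torus of $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Henderson's induction theorem and character formula for the
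cohomology of the regular set of a maximal torus of $SL_n$ from the
Poincar\'e--Birkhoff--Witt theorem, using polar coordinates and one
character sum over a finite abelian group.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The regular diagonal matrices in $SL_n(\C)$ form the variety
\[ ST(1,n):=\{z\in\C^n\,|\,z_1\cdots z_n=1,\
z_a\neq z_b\text{ for }a\neq b\}. \]
Permutations of the coordinates and multiplication by $n$th roots of unity
give an action of $S_n\times\mu_n$ on it. Each character $\chi$ of $\mu_n$
therefore cuts out an $S_n$-submodule $H^i(ST(1,n))_\chi$ of the complex
cohomology, its isotypic component. Lehrer raised the following question.

\begin{problem}\label{prob}
What are the $S_n$-modules $H^i(ST(1,n))_\chi$?
\end{problem}

\noindent
Henderson \cite{torus} gave two answers. The first is a character formula,
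which is Theorem \ref{charthm} below. If $\chi$ has order $r$ and $m=n/r$,
its value at the identity is
\begin{equation}\label{bettieqn}
\sum_i(-1)^i\dim H^i(ST(1,n))_\chi\,q^{n-1-i}
=\frac{(-1)^{n-m}n!}{r^m m!}\prod_{k=1}^{m-1}(q-kr-1).
\end{equation}

The second answer involves
\[ T(r,m):=\{z\in(\C^\times)^m\,|\,z_a^r\neq z_b^r\text{ for }a\neq b\} \]
and its quotient $\Pp T(r,m)$ by scalars. These carry an action of the group
$W(r,m)=\mu_r\wr S_m$ of monomial matrices with nonzero entries in $\mu_r$.
We embed $W(r,m)$ in $S_n$ through its action on $\mu_r\times[m]$, where
$[m]=\{1,\dots,m\}$. Write $\det_m$ for the determinant on $W(r,m)$ and
$\varepsilon_n$ for the sign on $S_n$.

\begin{theorem}[{\cite[Theorem 1.2]{torus}}]\label{mainthm}
If $\chi\in\widehat{\mu_n}$ has order $r$ and $m=n/r$, then for all $i$,
\[ H^i(ST(1,n))_\chi\cong\varepsilon_n\otimes
\Ind_{W(r,m)}^{S_n}\bigl(\det{}_m\otimes H^{i-n+m}(\Pp T(r,m))\bigr) \]
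as $S_n$-modules.
\end{theorem}

We know of two earlier proofs, both due to Henderson. The one in \cite{torus}
starts from Hodge-theoretic purity and the formula of Hanlon \cite{hanlon} and
Lehrer \cite{lehrer} for the characters of $W(r,m)$ on $H^i(T(r,m))$, and
transforms one infinite product into another. The one in \cite{bases}
constructs bases of differential forms indexed by labelled forests, using
theorems of Brieskorn, Orlik--Solomon and Lehrer--Solomon
\cite{lehrersolomon}. It writes both sides as sums of induced linear
characters, and matches them by an identity which is checked with Ramanujan
sums and a case analysis over prime powers.

The proof given here needs none of these results or computations. Its inputs
are the Poincar\'e--Birkhoff--Witt (PBW) theorem, base change and Poincar\'e
duality for cohomology with compact supports, and the exponential formula.
In \S2 we project both varieties to compact tori by taking the arguments of
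the coordinates. The fibres are disjoint unions of convex cones, and PBW
splits the cohomology into pieces indexed by set partitions. In \S3 we read
off the character formula. In \S4 we match the pieces block by block, using
the fact that a nontrivial character of a finite abelian group sums to zero.
As in the earlier proofs, the isomorphism obtained is not canonical.

The plan of comparing the two sides one block at a time comes from
\cite{bases}, and Proposition \ref{blockprop} is equivalent to
\cite[Theorem 2.11]{bases}. Our contribution is the short argument for each
half of that plan, namely Proposition \ref{splitprop} and Lemma
\ref{abelianlemma}. See Remark \ref{creditrem} for further antecedents.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant decompositions}
For a nonempty finite set $I$, let $A_I$ be the subspace of the free algebra
$\C\langle x_a\,|\,a\in I\rangle$ spanned by the words containing every letter
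exactly once. Let $\Lie_I\subseteq A_I$ be spanned by the iterated commutators
containing every letter exactly once, and put $\Lie_N=\Lie_{[N]}$. For a set
partition $\pi$ of $I$, regarded as its set of blocks, define
\[ L_\pi:=\bigotimes_{B\in\pi}\Lie_B,\qquad V_\pi:=\C^\pi/\C(1,\dots,1). \]
Permutations of $I$ act on these families of spaces by relabelling, without
signs.

The PBW theorem says that symmetrization of products is a linear bijection
from the symmetric algebra of a complex Lie algebra to its enveloping algebra.
The enveloping algebra of a free Lie algebra is the free associative algebra
(see \cite{reutenauer}). Taking multilinear parts gives a decomposition,
compatible with relabelling,
\begin{equation}\label{pbweqn}
A_I=\bigoplus_\pi L_\pi.
\end{equation}
For a set partition $\sigma$ of $I$, let
$\rho_\sigma:A_I\to\bigotimes_{B\in\sigma}A_B$ send a word to the tensor
product of its subwords on the blocks of $\sigma$.

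\begin{lemma}\label{kernellemma}
The map $\rho_\sigma$ is surjective, and its kernel is the sum of those
$L_\pi$ for which $\pi$ does not refine $\sigma$.
\end{lemma}
\begin{proof}
It is the multilinear part of the surjective algebra homomorphism which makes
letters from different blocks of $\sigma$ commute. This homomorphism kills any
iterated commutator not confined to one block, because a minimal subcommutator
with that property is $[y,y']$, with $y$ confined to one block and $y'$ to
another. So $\rho_\sigma(L_\pi)=0$ unless $\pi$ refines $\sigma$. By
\eqref{pbweqn} for each $B\in\sigma$, the remaining $L_\pi$ have total
dimension $\prod_{B\in\sigma}\dim A_B$. Hence their sum maps bijectively onto
the target.
\end{proof}

Let $\Ss\subset\C$ be the unit circle. We treat our two varieties together,
letting $X,G,N,s,K$ be given by either row of this table:
\[
\begin{array}{c|c|c|c|c}
X&G&N&s&K\\ \hline
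ST(1,n)&S_n\times\mu_n&n&1&\{u\in\Ss^n\,|\,u_1\cdots u_n=1\}\\
\Pp T(r,m)&W(r,m)&m&r&\Ss^m/\Ss
\end{array}
\]
Put $E=\{t\in\R^N\,|\,\sum t_a=0\}$. In polar coordinates $z_a=u_ae^{t_a}$,
\[ X=\{(u,t)\in K\times E\,|\,t_a\neq t_b
\text{ whenever $a\neq b$ and $u_a^s=u_b^s$}\}. \]
The group $G$ acts diagonally. On $E$, and on the spaces $A_{[N]}$ and
$\varepsilon_N$, it acts through its quotient $S_N$. Let $\Pi_N$ be the set of
set partitions of $[N]$, and for $\pi\in\Pi_N$ define the closed subgroup
\[ K_\pi:=\{u\in K\,|\,u_a^s=u_b^s
\text{ whenever $a,b$ share a block of $\pi$}\}. \]

\begin{proposition}\label{splitprop}
For every integer $j$ there is an isomorphism of $G$-modules
\[ \varepsilon_N\otimes H^{N-1-j}(X)\cong
\bigoplus_{\pi\in\Pi_N}H^j(K_\pi)\otimes L_\pi. \]
\end{proposition}
\begin{proof}
Let $f:X\to K$ be the projection. As for any continuous map of locally compact
Hausdorff spaces, the stalk of $R^if_!\C$ at $u$ is $H^i_c(f^{-1}(u))$, and
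there is a spectral sequence $H^j_c(K,R^if_!\C)\Rightarrow H_c^{i+j}(X)$
\cite[\S\S2.5--2.6]{ks}. Let $\sigma(u)$ be the partition of $[N]$ by the
values of $u_a^s$, so that $u\in K_\pi$ exactly when $\pi$ refines
$\sigma(u)$. The fibre $f^{-1}(u)$ is a disjoint union of open convex cones in
$E$, one for each way of totally ordering every block of $\sigma(u)$. So only
$\CalF:=R^{N-1}f_!\C$ is nonzero, and since $K$ is compact,
\[ H_c^{N-1+j}(X)\cong H^j(K,\CalF). \]

Let $E^\circ\subseteq E$ consist of the points with distinct coordinates.
Orient $E$, and label the chamber $t_{a_1}<\dots<t_{a_N}$ by the word
$x_{a_1}\cdots x_{a_N}$. This identifies
$\varepsilon_N\otimes H_c^{N-1}(E^\circ)$ with $A_{[N]}$. Extension by zero
from the open subset $K\times E^\circ$ of $X$ therefore gives a
$G$-equivariant map from the constant sheaf $A_{[N]}$ on $K$ to
$\varepsilon_N\otimes\CalF$. On the stalk at $u$ it takes each chamber to the
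cone containing it, so it is $\rho_{\sigma(u)}$.

By Lemma \ref{kernellemma} this map of sheaves is surjective, and its kernel
at $u$ is the sum of the $L_\pi$ with $u\notin K_\pi$. The restriction map
from the constant sheaf $A_{[N]}=\bigoplus_\pi L_\pi$ onto
$\bigoplus_\pi\C_{K_\pi}\otimes L_\pi$ has the same kernel, where $\C_{K_\pi}$
is the constant sheaf on $K_\pi$ extended by zero. Hence, equivariantly,
\[ \varepsilon_N\otimes\CalF\cong\bigoplus_\pi\C_{K_\pi}\otimes L_\pi. \]
Now apply $H^j(K,-)$. Since $G$ acts holomorphically on the complex
$(N-1)$-manifold $X$, the modules $H_c^{N-1+j}(X)$ and $H^{N-1-j}(X)$ are
Poincar\'e dual. They are defined over $\R$, so they are isomorphic.
\end{proof}

In both rows of the table, the complexified Lie algebra of $K_\pi$ is
$V_\pi$, which is self-dual under the stabilizer of $\pi$. Each component of
$K_\pi$ is a translate of a torus. Its $j$th cohomology is thus the space
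$\Lambda^jV_\pi$ of translation-invariant forms, and it remains to see how the
components are permuted. Let $\Pi_n^{(r)}\subseteq\Pi_n$ consist of the
partitions whose block sizes are all divisible by $r$.

\begin{corollary}\label{stcor}
If $\chi\in\widehat{\mu_n}$ has order $r$, then as $S_n$-modules
\[ \varepsilon_n\otimes H^{n-1-j}(ST(1,n))_\chi\cong
\bigoplus_{\pi\in\Pi_n^{(r)}}\Lambda^jV_\pi\otimes L_\pi. \]
\end{corollary}
\begin{proof}
Here $K_\pi=\{u\in\Ss^\pi\,|\,\prod_B u_B^{|B|}=1\}$. Let $g$ be the greatest
common divisor of the block sizes. The components of $K_\pi$ are the fibres of
the surjection $K_\pi\to\mu_g$ given by $\prod_B u_B^{|B|/g}$. This function
is invariant under $\Stab_{S_n}(\pi)$, and $\zeta\in\mu_n$ multiplies its
values by $\zeta^{n/g}$. So
$H^j(K_\pi)\cong\C[\mu_g]\otimes\Lambda^jV_\pi$, where $\Stab_{S_n}(\pi)$ acts
on the second factor only, and $\mu_n$ acts on the first through the regular
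representation of its quotient $\mu_g$. That representation contains $\chi$
once if $r\mid g$, and otherwise not at all.
\end{proof}

For $\pi\in\Pi_m$, let $\mu_r^\pi\subseteq\mu_r^m$ consist of the tuples which
are constant on blocks, and put
$Z_\pi:=\mu_r^\pi\rtimes\Stab_{S_m}(\pi)\subseteq W(r,m)$.

\begin{corollary}\label{ptcor}
As $W(r,m)$-modules,
\[ \varepsilon_m\otimes H^{m-1-j}(\Pp T(r,m))\cong
\bigoplus_{\pi\in\Pi_m/S_m}
\Ind_{Z_\pi}^{W(r,m)}(\Lambda^jV_\pi\otimes L_\pi), \]
where $\pi$ runs over orbit representatives and $\mu_r^\pi$ acts trivially on
$\Lambda^jV_\pi\otimes L_\pi$.
\end{corollary}
\begin{proof}
Here the components of $K_\pi$ are the $\mu_r^m$-translates of the torus
$\Ss^\pi/\Ss$, and the stabilizer of the pair $(\pi,\Ss^\pi/\Ss)$ in $W(r,m)$
is $Z_\pi$.
\end{proof}

\begin{remark}\label{creditrem}
Decompositions with the shape of Proposition \ref{splitprop} are well known.
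For toric arrangements they are due to Looijenga \cite{looijenga} and to
De Concini and Procesi \cite[Theorem 4.2]{dcp}. For configuration spaces see
Cohen and Taylor \cite{cohentaylor}, and Petersen \cite{petersen}, who treats
equivariance and the role of the Lie operad. Callegaro and Delucchi
\cite[\S5.1]{cd} project the Salvetti complex to the compact torus and split
the direct images into constant sheaves on subtori. With compact supports
there is only one direct image, so no degeneration has to be proved. The link
between chambers and Lie elements behind Lemma \ref{kernellemma} is classical;
see \cite{am,reutenauer}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generating functions}
Let $p_1,p_2,\dots$ be indeterminates with $\deg p_i=i$. For a permutation $w$
with $a_i$ cycles of length $i$, put $p_w=\prod_ip_i^{a_i}$. An $S_n$-module
$M$ is determined by its Frobenius characteristic
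$\ch(M)=\frac1{n!}\sum_w\tr(w,M)p_w$, since $\tr(w,M)$ is
$\prod_ia_i!\,i^{a_i}$ times the coefficient of $p_w$. Write
$\ell_N=\ch(\Lie_N)$, and let $\ell_N^{[e]}$ be its image under
$p_i\mapsto p_{ei}$.

The next lemma is a standard plethystic identity (compare \cite{joyal}). Take
further indeterminates $y_1,y_2,\dots$. When $w\pi=\pi$, let $y(w,\pi)$ be the
product with one factor $y_e$ for each $e$-cycle of $w$ on the blocks of
$\pi$.

\begin{lemma}\label{explemma}
For every $r\geq1$,
\[ 1+\sum_{n\geq1}\frac1{n!}
\sum_{\substack{\pi\in\Pi_n^{(r)},\ w\in S_n\\ w\pi=\pi}}
y(w,\pi)\,\tr(w,L_\pi)\,p_w
=\exp\sum_{\substack{e,N\geq1\\ r\mid N}}\frac{y_e}{e}\,\ell_N^{[e]}. \]
\end{lemma}
\begin{proof}
The summand is multiplicative over the cycles of $w$ on the blocks. By the
exponential formula \cite[\S5.1]{stanley}, the logarithm of the left side is
the same sum restricted to pairs $(w,\pi)$ with just one such cycle. Suppose
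that cycle consists of $e$ blocks of size $N$. Mark one block $B$, at the cost
of a factor $1/e$, and identify it with $[N]$ in increasing order. For
$v=w^e|_B$ we have $\tr(w,L_\pi)=\tr(v,\Lie_N)$, and $p_w$ is the image of
$p_v$ under $p_i\mapsto p_{ei}$. Each $v\in S_N$ comes from $(eN)!/N!$ triples
$(w,\pi,B)$, so these terms add up to $y_e\ell_N^{[e]}/e$.
\end{proof}

Take $r=1$ and all $y_e=1$. As $A_{[n]}$ is the regular representation,
\eqref{pbweqn} makes the left side $1/(1-p_1)$. Comparing logarithms in degree
$N$ gives $p_1^N=\sum_{e\mid N}(N/e)\ell_{N/e}^{[e]}$, and M\"obius inversion
yields Brandt's formula \cite{brandt}:
\begin{equation}\label{brandteqn}
\ell_N=\frac1N\sum_{d\mid N}\mu(d)\,p_d^{N/d}.
\end{equation}
This is all that \S4 needs from the present section. A second choice of the
$y_e$ gives the first answer to Problem \ref{prob}. Writing $(r,d)$ for the
greatest common divisor, define
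\[ P_i^{(r)}:=\prod_{d\mid i}
\bigl(1-(-p_i)^{r/(r,d)}\bigr)^{(r,d)\mu(d)(q^{i/d}-1)/(ri)}. \]

\begin{theorem}[{\cite[(3.6)]{torus}}]\label{charthm}
If $\chi\in\widehat{\mu_n}$ has order $r$ and $w\in S_n$ has $a_i$ cycles of
length $i$, then
\[ \sum_h(-1)^h\,\tr(w,H^h(ST(1,n))_\chi)\,q^{n-1-h}
=\frac1{q-1}\prod_{i\geq1}a_i!\,i^{a_i}\,[p_i^{a_i}]P_i^{(r)}, \]
where $[p_i^{a_i}]$ extracts the coefficient of $p_i^{a_i}$.
\end{theorem}
\begin{proof}
Put $y_e=1-q^e$, so that
\[ y(w,\pi)=\det(1-qw,\C^\pi)=(1-q)\sum_j(-q)^j\,\tr(w,\Lambda^jV_\pi). \]
Then substitute $p_i\mapsto-p_i$ in Lemma \ref{explemma}, which multiplies
$p_w$ by $(-1)^n\varepsilon_n(w)$. By Corollary \ref{stcor}, the degree $n$
part of the left side becomes
\[ (q-1)\sum_h(-1)^h\,\ch(H^h(ST(1,n))_\chi)\,q^{n-1-h}. \]
By \eqref{brandteqn}, with $N=dk$ and $i=de$, the right side becomes
\[ \exp\sum_{i\geq1}\sum_{d\mid i}\frac{\mu(d)(1-q^{i/d})}{i}
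\sum_{k\geq1,\ r\mid dk}\frac{(-p_i)^k}{k}. \]
The innermost sum is $-\frac{(r,d)}{r}\log(1-(-p_i)^{r/(r,d)})$, so this is
$\prod_iP_i^{(r)}$.
\end{proof}

\noindent
To see that $P_i^{(r)}$ is the series so named in \cite{torus}, collect the
factors with $(r,d)=s$. Only squarefree $d$ contribute, and writing $d=sd'$
gives the total exponent $\frac{s\mu(s)}{ri}\sum\mu(d')(q^{i/(sd')}-1)$,
summed over the divisors $d'$ of $i/s$ prime to $r$. The case $w=1$ of the
theorem is \eqref{bettieqn}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Induction}
Klyachko \cite{klyachko} showed that $\Lie_N$ is induced from a faithful
character of a cyclic group of order $N$. Other abelian groups serve equally
well.

\begin{lemma}\label{abelianlemma}
Let $\Gamma$ be an abelian group of order $N$, embedded in $S_N$ by its
regular action. Let $\psi$ be a linear character of $\Gamma$ which is
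nontrivial on $\Gamma[e]:=\{\gamma\,|\,\gamma^e=1\}$ for every divisor $e>1$
of $N$. Then $\Ind_\Gamma^{S_N}(\psi)\cong\Lie_N$.
\end{lemma}
\begin{proof}
Let $c_d$ be the sum of $\psi$ over the elements of order $d$. Each of these
has $N/d$ cycles of length $d$, so
$\ch(\Ind_\Gamma^{S_N}\psi)=\frac1N\sum_{d\mid N}c_d\,p_d^{N/d}$. For
$e\mid N$, the number $\sum_{d\mid e}c_d$ is the sum of $\psi$ over the
subgroup $\Gamma[e]$, which is $1$ if $e=1$ and $0$ otherwise. Hence
$c_d=\mu(d)$, and \eqref{brandteqn} applies.
\end{proof}

Let $U_k$ denote $\Lie_k$, made into a $(\mu_r\times S_k)$-module by letting
$\zeta\in\mu_r$ act as the scalar $\zeta^k$. Embed $\mu_r\times S_k$ in
$S_{rk}$ through its action on $\mu_r\times[k]$.

\begin{proposition}\label{blockprop}
$\Ind_{\mu_r\times S_k}^{S_{rk}}(U_k)\cong\Lie_{rk}$.
\end{proposition}
\begin{proof}
By Lemma \ref{abelianlemma} for the group $\mu_k$, the module $U_k$ is induced
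from the character $\psi(\zeta,\eta)=\zeta^k\eta$ of
$\Gamma=\mu_r\times\mu_k$. This group acts regularly on $\mu_r\times[k]$. Let
$e>1$ divide $rk$. If $(e,k)>1$, then $\psi$ is nontrivial on
$1\times\mu_{(e,k)}$. If $(e,k)=1$, then $e\mid r$ and $\psi$ is nontrivial on
$\mu_e\times1$. So Lemma \ref{abelianlemma} applies to $\Gamma$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Identify $[n]$ with $\mu_r\times[m]$. The map
$\pi\mapsto\tilde\pi:=\{\mu_r\times B\,|\,B\in\pi\}$ induces a bijection
$\Pi_m/S_m\to\Pi_n^{(r)}/S_n$. If $\pi$ has $b_k$ blocks of size $k$, then
\[ Z_\pi=\prod_k(\mu_r\times S_k)\wr S_{b_k}\ \subseteq\
\prod_kS_{rk}\wr S_{b_k}=\Stab_{S_n}(\tilde\pi)=:Y_\pi. \]
Write $\det_m=\varepsilon_m\nu$, where $\nu$ is the product of the nonzero
entries of a monomial matrix. As a $Z_\pi$-module,
$\nu\otimes L_\pi=\bigotimes_kU_k^{\otimes b_k}$.

For finite groups $Z\subseteq Y$ and a $Z$-module $U$, we have
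$\Ind_{Z\wr S_b}^{Y\wr S_b}(U^{\otimes b})\cong(\Ind_Z^YU)^{\otimes b}$.
Indeed, the summands $g_1U\otimes\dots\otimes g_bU$ of the right side are
permuted transitively, with stabilizer $Z\wr S_b$. So Proposition
\ref{blockprop} gives
\[ \Ind_{Z_\pi}^{Y_\pi}(\nu\otimes L_\pi)\cong
\bigotimes_k\Lie_{rk}^{\otimes b_k}=L_{\tilde\pi}. \]
Moreover $V_\pi$ is the restriction of the $Y_\pi$-module $V_{\tilde\pi}$.
Using Corollary \ref{ptcor} in the first step and Corollary \ref{stcor} in the
last, we obtain
\begin{align*}
\Ind_{W(r,m)}^{S_n}\bigl(\det{}_m&\otimes H^{m-1-j}(\Pp T(r,m))\bigr)\\
&\cong\bigoplus_{\pi\in\Pi_m/S_m}
\Ind_{Z_\pi}^{S_n}(\Lambda^jV_\pi\otimes\nu\otimes L_\pi)\\
&\cong\bigoplus_{\pi\in\Pi_m/S_m}
\Ind_{Y_\pi}^{S_n}(\Lambda^jV_{\tilde\pi}\otimes L_{\tilde\pi})\\
&\cong\varepsilon_n\otimes H^{n-1-j}(ST(1,n))_\chi.
\end{align*}
Set $j=n-1-i$ and tensor with $\varepsilon_n$.
\end{proof}

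\begin{remark}
In \cite[Theorem 3.3 and (4.2)]{torus} both results are also stated for
$T^{(n)}(1,N)=\{(z,v)\in T(1,N)\times\C^\times\,|\,v^n=z_1\cdots z_N\}$, on
which $\mu_n$ scales $v$. There the factor $1/(q-1)$ is absent, and $T(r,N/r)$
takes the place of $\Pp T(r,m)$. The proofs above cover these versions. Take
$K=\{(u,v)\in\Ss^N\times\Ss\,|\,v^n=u_1\cdots u_N\}$, respectively
$K=\Ss^{N/r}$, and drop the condition $\sum t_a=0$ from $E$. Then Proposition
\ref{splitprop} describes $H^{\dim_\C X-j}(X)$, the space $V_\pi$ becomes
$\C^\pi$, and $g$ becomes the greatest common divisor of $n$ and the block
sizes.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
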